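# A short proof of $C^{1,1}$ regularity under arbitrary convex gradient constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Safdari proved that minimizers of uniformly convex functionals under an arbitrary convex gradient constraint are $C^{1,1}$ up to the boundary. We give a short proof of the full theorem. It does not smooth the constraint or study the singular set of the obstacles, and it uses no regularity theorem for obstacle or free boundary problems. It also shows that in the companion interior theorem for convex domains, the transversality hypothesis can be dropped.

## 1. Results

Let $K\subset\mathbb R^n$ be a compact convex set with $0$ in its interior. Its gauge $\gamma$ and its polar $K^\circ$ are related by
$$\gamma(x)=\max_{\xi\in K^\circ}\xi\cdot x,\qquad K^\circ=\{\xi:\ \xi\cdot x\le\gamma(x)\text{ for all }x\}.$$
The function $\gamma$ is subadditive and positively homogeneous, and $0\le\gamma(x)\le R|x|$ for some $R$. Throughout, $0<\alpha<1$ and we assume:

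- $U\subset\mathbb R^n$ is a bounded open set with Lipschitz boundary;
- $\varphi\in C^2(\mathbb R^n)$, and $D\varphi\in K^\circ$ everywhere;
- $F\in C^{2,\alpha}_{\rm loc}(\mathbb R^n)$, and $\lambda I\le D^2F\le\Lambda I$ with $\lambda>0$;
- $g\in C^{1,\alpha}_{\rm loc}(\mathbb R)$ is convex.

The conditions on $F$ and $g$ follow from Assumption 1 of [S1]. Let $u$ be the unique minimizer of
$$J[v]=\int_U F(Dv)+g(v)\,dx\quad\text{over}\quad \mathcal A=\{v\in H^1(U):\ Dv\in K^\circ\text{ a.e.},\ v=\varphi\text{ on }\partial U\}.$$

**Theorem A.** *Suppose that $\partial U$ and $\varphi$ are $C^{2,\alpha}$, and that*
$$D\varphi(y)\cdot\tau<\gamma(\tau)\quad\text{for all }y\in\partial U\text{ and all }\tau\ne0\text{ tangent to }\partial U\text{ at }y.\tag{T}$$
*Then $u\in W^{2,\infty}(U)=C^{1,1}(\overline U)$.*

**Theorem B.** *Suppose that $U$ is convex. Then $u\in W^{2,\infty}_{\rm loc}(U)=C^{1,1}_{\rm loc}(U)$.*

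We always have $D\varphi(y)\cdot\tau\le\gamma(\tau)$. For $\tau\ne0$, equality means exactly that $D\varphi(y)\in\partial K^\circ$ and $\tau$ is an outer normal of $K^\circ$ there. So (T) says that no such normal is tangent to $\partial U$, which is the transversality condition in hypothesis (c) of [S1, Theorem 5].

### Previous work

For elastic–plastic torsion, $W^{2,p}$ regularity is due to Brezis and Stampacchia [BSt], and interior $C^{1,1}$ regularity to Caffarelli and Rivière [CR]. Global $C^{1,1}$ estimates for smooth obstacles go back to Jensen [J] and Gerhardt [G].

For arbitrary $K$, Theorem A is the main theorem of Safdari [S1, Theorem 5]. He also proved Theorem B when $\varphi$ is linear or satisfies an analogue of (T) [S1, Theorem 6]. His sequel [S2], on fully nonlinear equations, uses the same method. I know of no other proof.

### What is new

The contributions are a simpler proof of Theorem A and the removal of the extra hypothesis from Theorem B. Both our proof and that of [S1] pass to a double obstacle problem. They differ as follows.

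| In [S1] | Here |
|---|---|
| Approximate $K$ by smooth bodies. Compute the Hessian of the obstacles, characterize their singular set, prove monotonicity of the Hessian along characteristics, and show that the contact set avoids the singular set. | Slide one segment parallel to itself (Lemma 1). |
| Quote the equivalence with an obstacle problem. | Prove it by translation (Lemma 2). |
| Prove a preliminary interior theorem by mollified obstacle problems and penalization. | Compare with one truncated competitor (Lemma 3). |
| Apply the interior and boundary free boundary theorems of Indrei and Minne [IM1, IM2], which extend [FS]. | Use one compactness argument and Hopf's lemma (Proposition 4). |

The shape of $K$ plays no role because Lemma 1 compares only parallel segments, and $\gamma$ is linear along every ray. We do not reprove the structural results of [S1] on the obstacles, since we do not need them.

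Several of the ideas are classical. Obtaining semiconcavity by translating an optimal path is standard in control theory [CS]. Lemma 2 is due to Brezis–Sibony [BSi] and Treu–Vornicescu [TV]. Lemma 3 is an inequality of Lewy–Stampacchia type [LS]. Deducing $C^{1,1}$ regularity from quadratic growth is the usual scheme for the obstacle problem [C]. For the Dirichlet energy, Andersson, Shahgholian and Weiss [ASW, Proposition 2.4] use a blow-up to turn one-sided bounds at contact points into two-sided interior bounds. Proposition 4 does this up to the boundary and with variable coefficients.

## 2. Classical estimates

Besides the strong maximum principle and Hopf's lemma, we quote two facts from elliptic theory. Both concern equations without constraints. Fix $p=2n$, so that $W^{2,p}$ embeds in $C^{1,1/2}$. Repeated indices are summed.

**(E1)** *Let $v$ be Lipschitz in a bounded open set $V$, and suppose that the distribution $f=\operatorname{div}DF(Dv)$ is in $L^\infty(V)$. Then $v\in W^{2,p}_{\rm loc}(V)$ and $F_{ij}(Dv)D_{ij}v=f$ a.e. If also $\partial V$ is $C^2$ and $v=\varphi$ on $\partial V$, then $v\in W^{2,p}(V)$.*

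Indeed, difference quotients give $v\in H^2_{\rm loc}$. De Giorgi–Nash theory makes $Dv$ Hölder continuous [GT, Theorem 8.24], up to the boundary in the second case [GG; L, Theorem 1]. The coefficients $F_{ij}(Dv)$ are then continuous, and linear theory applies [GT, Lemma 9.16, Theorems 9.5 and 9.15].

Let $H=\{x_n>0\}$. For $z\in\overline H$ write $B_r^+(z)=B_r(z)\cap H$. This is a full ball when $z_n\ge r$.

**(E2)** *Let $L=a^{ij}D_{ij}$ be uniformly elliptic with $C^\beta$ coefficients, where $0<\beta<1$. Let $w\in W^{2,p}(B_4^+(z))$ be affine on the possibly empty set $B_4(z)\cap\partial H$. Then*
$$\|w\|_{W^{2,p}(B_2^+(z))}\le C\big(\|w\|_{L^\infty}+\|Lw\|_{L^\infty}\big),\tag{1}$$
$$\|D^2w\|_{L^\infty(B_2^+(z))}\le C\big(\|w\|_{L^\infty}+\|Lw\|_{C^\beta}\big).\tag{2}$$
*The norms on the right are over $B_4^+(z)$. The constant depends only on $n$, $\beta$, the ellipticity constants and $\|a^{ij}\|_{C^\beta}$.*

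If $z_n\ge3$, or if the boundary values are zero, these are the local Calderón–Zygmund and Schauder estimates [GT, Theorems 9.11, 9.13, 9.19, 6.2 and Lemmas 6.4, 6.18]. Otherwise $B_4(z)\cap\partial H$ is a disc of radius greater than $2$. The affine function of $(x_1,\dots,x_{n-1})$ that equals $w$ on this disc is then bounded by $C\|w\|_{L^\infty}$ on $B_4(z)$, and we subtract it.

## 3. The obstacles are touched by paraboloids

We prove the two theorems together. **For Theorem A, let $V=U$. For Theorem B, let $V$ be any ball with $\overline V\subset U$.**

Extend every $v\in H^1(U)$ with trace $\varphi$ by $\varphi$ outside $U$. Then $v\in\mathcal A$ if and only if it has a representative satisfying
$$v(x+h)-v(x)\le\gamma(h)\qquad\text{for all }x,h\in\mathbb R^n.\tag{3}$$
For one direction, mollify and integrate along segments. For the other, take difference quotients. In particular $\varphi$ satisfies (3).

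Define
$$\psi^+(x)=\inf_{y\notin U}\big[\varphi(y)+\gamma(x-y)\big],\qquad \psi^-(x)=\sup_{y\notin U}\big[\varphi(y)-\gamma(y-x)\big].$$
By (3), every $v\in\mathcal A$ lies between $\psi^-$ and $\psi^+$, and $\psi^\pm=\varphi$ outside $U$. By subadditivity of $\gamma$, both $\psi^\pm$ satisfy (3).

Replacing $u,\varphi,K,F(\xi),g(s)$ by $-u,-\varphi,-K,F(-\xi),g(-s)$ preserves all hypotheses and replaces $\psi^+$ by $-\psi^-$. We refer to this as *symmetry*.

**Lemma 1.** *There is a constant $M$ such that for each $x\in V$ there is a vector $b$ with $|b|\le M$ and*
$$\psi^+(x+h)\le\psi^+(x)+b\cdot h+M|h|^2\qquad\text{whenever }x+h\in U.\tag{4}$$
*The same holds for $-\psi^-$.*

*Proof.* By symmetry it suffices to treat $\psi^+$. Given $y\notin U$, let $y'$ be the first point outside $U$ on the segment from $x$ to $y$. By (3) and homogeneity,
$$\varphi(y')+\gamma(x-y')\le\varphi(y)+\gamma(y'-y)+\gamma(x-y')=\varphi(y)+\gamma(x-y).$$
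Hence the infimum defining $\psi^+(x)$ is attained at some $y\in\partial U$ with $(y,x]\subset U$. Write $x=y+te$ with $t>0$ and $|e|=1$, so that $\psi^+(x)=\varphi(y)+t\gamma(e)$.

*Step 1: the segment is transversal.* We find a unit vector $\nu$ such that
$$\nu\cdot e\ge\theta\qquad\text{and}\qquad \nu\cdot(z-y)>-\kappa|z-y|^2\quad\text{for all }z\in U,\tag{5}$$
where $\theta\in(0,1]$ and $\kappa\ge0$ do not depend on $x\in V$.

In Theorem B, let $\nu$ be the inner normal of any supporting hyperplane of $U$ at $y$. Then $\nu\cdot(x-y)\ge\operatorname{dist}(x,\partial U)$. So (5) holds with $\kappa=0$ and $\theta=\operatorname{dist}(V,\partial U)/\operatorname{diam}U$.

In Theorem A, let $\nu$ be the inner normal of $\partial U$ at $y$. The second part of (5) is the uniform exterior ball condition. Write $e=\tau+m\nu$ with $\tau$ tangent. Here $m\ge0$, since $(y,x]\subset U$.

Take a curve $y_\varepsilon=y+\varepsilon\tau+o(\varepsilon)$ in $\partial U$. Then $x-y_\varepsilon=(t-\varepsilon)e+\varepsilon m\nu+o(\varepsilon)$. For small $\varepsilon>0$, the minimality of $y$ gives
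$$\varphi(y)+t\gamma(e)\le\varphi(y_\varepsilon)+(t-\varepsilon)\gamma(e)+\varepsilon Rm+o(\varepsilon).$$
Thus $\gamma(e)\le D\varphi(y)\cdot\tau+Rm$. We also have $\gamma(\tau)\le\gamma(e)+Rm$. Therefore
$$c_0|\tau|\le\gamma(\tau)-D\varphi(y)\cdot\tau\le2Rm,$$
where the first inequality holds with a uniform $c_0>0$ by (T) and compactness. Since $1\le|\tau|+m$, we get $m\ge\theta:=c_0/(c_0+2R)$.

*Step 2: slide the segment.* Put $A=9\kappa/\theta^2$ and $\delta=1/(1+A)$. For $|h|\le\delta$ let
$$s=s(h)=\frac{\nu\cdot h+A|h|^2}{\nu\cdot e},\qquad\text{so that }|s|\le\frac{2|h|}{\theta}.$$
If $s\le\sigma\le|s|$, then $|h-\sigma e|\le3|h|/\theta$, and so
$$\nu\cdot(h-\sigma e)\le-A|h|^2\le-\kappa|h-\sigma e|^2.$$
By (5), $y+h-\sigma e\notin U$ for all such $\sigma$.

Suppose that $x+h=y+h+te$ lies in $U$. Then $-t\notin[s,|s|]$, and since $t>0$ this forces $t+s>0$. Using the point $y+h-se\notin U$ in the definition of $\psi^+(x+h)$, we obtain
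$$\psi^+(x+h)\le\varphi(y+h-se)+(t+s)\gamma(e)=\psi^+(x)+G(h),$$
where
$$G(h)=\varphi\big(y+h-s(h)e\big)-\varphi(y)+s(h)\gamma(e).$$
We have $G(0)=0$, and the $C^2$ norm of $G$ on $\{|h|\le\delta\}$ is bounded independently of $x$. Taylor's formula gives (4) for $|h|\le\delta$, with $b=DG(0)$. For $|h|>\delta$, (4) follows from (3) once $M\ge(R+|b|)/\delta$. ∎

## 4. The equation for $u$

Let
$$\mathcal O=\{v\in H^1_{\rm loc}(\mathbb R^n):\ \psi^-\le v\le\psi^+\text{ a.e.}\}.$$
This convex set contains $\mathcal A$. Its members equal $\varphi$ outside $U$ and are uniformly bounded in $U$. For $\zeta$ vanishing outside $U$, write
$$J'[v]\zeta=\int_{\mathbb R^n}DF(Dv)\cdot D\zeta+g'(v)\zeta\,dx.$$

**Lemma 2.** *The function $u$ minimizes $J$ over $\mathcal O$.*

*Proof.* By the direct method, $J$ has a minimizer $v$ in $\mathcal O$. It suffices to show that $v\in\mathcal A$. Fix $h\in\mathbb R^n$, and put $v^h=v(\cdot+h)$ and $\zeta=(v^h-v-\gamma(h))^+$. Since $\psi^\pm$ satisfy (3), both
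$$v+\zeta=\max\{v,\ v^h-\gamma(h)\}\qquad\text{and}\qquad v-\zeta(\cdot-h)=\min\{v,\ v(\cdot-h)+\gamma(h)\}$$
belong to $\mathcal O$. In particular, $\zeta$ and $\zeta(\cdot-h)$ vanish outside $U$, and
$$J'[v]\big(\zeta(\cdot-h)\big)\le0\le J'[v]\zeta.$$
Changing variables on the left and subtracting, we get
$$\int\big(DF(Dv^h)-DF(Dv)\big)\cdot D\zeta+\big(g'(v^h)-g'(v)\big)\zeta\,dx\le0.$$
Almost everywhere on $\{\zeta>0\}$ we have $v^h>v$ and $D\zeta=Dv^h-Dv$. So the integrand is at least $\lambda|D\zeta|^2$, and $\zeta=0$. Thus $v^h-v\le\gamma(h)$ a.e., for every $h$. Taking difference quotients gives $Dv\in K^\circ$ a.e. ∎

Let $P=\{x\in U: u(x)=\psi^+(x)\text{ or }u(x)=\psi^-(x)\}$ be the contact set. It is closed in $U$.

**Lemma 3.** *The distribution $\operatorname{div}DF(Du)$ belongs to $L^\infty(V)$, and it equals $g'(u)$ in $U\setminus P$.*

*Proof.* The second assertion is the Euler–Lagrange equation, which holds in $U\setminus P$ by Lemma 2.

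By (4), the function $\psi^+-M|x|^2$ has an affine upper support at each point of $V$, so it is concave on every ball in $V$. On a given compact subset of $V$, the mollifications $\psi_\varepsilon$ of $\psi^+$ therefore satisfy $D^2\psi_\varepsilon\le2MI$ for small $\varepsilon$. Hence
$$\operatorname{div}DF(D\psi_\varepsilon)=F_{ij}(D\psi_\varepsilon)D_{ij}\psi_\varepsilon\le2n\Lambda M.$$
Letting $\varepsilon\to0$, and putting $N=2n\Lambda M+\sup_U|g'(\psi^+)|$, we obtain
$$J'[\psi^+]\zeta\ge-N\int\zeta\qquad\text{for all Lipschitz }\zeta\ge0\text{ with compact support in }V.$$

Now let $0\le\eta\in C_c^\infty(V)$ and $\varepsilon>0$. Write $u+\varepsilon\eta=v+\zeta$, where $v=\min\{u+\varepsilon\eta,\psi^+\}\in\mathcal O$. Then $0\le\zeta\le\varepsilon\eta$, and $v=\psi^+$ on $\{\zeta>0\}$. By convexity and Lemma 2,
$$J[u+\varepsilon\eta]\ge J[v]+J'[v]\zeta=J[v]+J'[\psi^+]\zeta\ge J[u]-N\varepsilon\int\eta.$$
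Hence $J'[u]\eta\ge-N\int\eta$. So the distribution $\operatorname{div}DF(Du)-g'(u)$ is bounded above by a constant in $V$. By symmetry it is also bounded below, and so it is a bounded function. ∎

## 5. One-sided touching gives a bounded Hessian

This section is purely linear. For a $C^1$ function $v$, write
$$v_z(x)=v(x)-v(z)-Dv(z)\cdot(x-z).$$

**Proposition 4.** *Let $z_0\in\overline H$ and $\Omega=B_8^+(z_0)$. Let $L=a^{ij}D_{ij}$ be uniformly elliptic with $a^{ij}\in C^\beta(\overline\Omega)$. Let $v\in W^{2,p}(\Omega)$ vanish on $B_8(z_0)\cap\partial H$, and let $Z$ be a relatively closed subset of $\Omega$. Suppose that:*

*(i) $Lv\in L^\infty(\Omega)$, and $Lv=f$ a.e. in $\Omega\setminus Z$ for some $f\in C^\beta(\overline\Omega)$;*

*(ii) there is $M$ such that, for each $z\in Z$, one of the two functions $\pm v_z$ is at least $-M|x-z|^2$ throughout $\Omega$.*

*Then $D^2v\in L^\infty(B_1^+(z_0))$.*

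*Proof. Step 1: quadratic growth.* For $z\in Z\cap B_4(z_0)$ and $0<r\le4$, let $S(z,r)=\sup_{B_r^+(z)}|v_z|$. These numbers are uniformly bounded, since $v\in C^1(\overline\Omega)$. We claim that
$$S(z,r)\le Cr^2.\tag{6}$$
It suffices to find $k$ such that
$$\frac{S(z,r)}{r^2}\le\max\Big\{k,\ \frac{S(z,4r)}{(4r)^2}\Big\}\qquad\text{for all such }z\text{ and all }r\le1,$$
because this can be iterated until the radius lies in $(1,4]$.

Suppose that no $k$ works. Then there are $z_k$ and $r_k\le 1$ for which $S_k=S(z_k,r_k)$ satisfies
$$S_k>kr_k^2,\qquad S(z_k,4r_k)<16S_k.$$
In particular $r_k\to0$. Let $c_k=\min\{(z_k)_n/r_k,\,4\}\,e_n$ and $T_k(x)=z_k+r_k(x-c_k)$. For each $\rho\le4$, the map $T_k$ takes $B_\rho^+(c_k)$ onto $B_{\rho r_k}^+(z_k)$.

On $B_4^+(c_k)$ define
$$w_k=\pm\frac{v_{z_k}\circ T_k}{S_k},\qquad L_k=(a^{ij}\circ T_k)D_{ij},$$
with the sign given by (ii). Then $w_k$ is affine on $B_4(c_k)\cap\partial H$, and
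$$-\frac{16M}{k}\le w_k\le16,\qquad |L_kw_k|\le\frac{\|Lv\|_{L^\infty}}{k},$$
$$w_k(c_k)=0,\qquad Dw_k(c_k)=0,\qquad\sup_{B_1^+(c_k)}|w_k|=1.$$

Pass to a subsequence with $c_k\to c$ and $z_k\to z_\infty$, and put $\omega=B_{3/2}^+(c)$. For large $k$ we have $B_1^+(c_k)\subset\omega\subset B_2^+(c_k)$. By (1), a further subsequence of $w_k$ converges weakly in $W^{2,p}(\omega)$ and strongly in $C^1(\overline\omega)$. The limit $w$ satisfies
$$a^{ij}(z_\infty)D_{ij}w=0,\qquad w\ge0,\qquad w\not\equiv0,\qquad w(c)=0,\qquad Dw(c)=0.$$
The equation has constant coefficients, so $w$ is smooth in $\omega$. By the strong maximum principle, $w>0$ in $\omega$. Hence $c$ lies on the flat boundary of $\omega$, and Hopf's lemma gives $D_nw(c)>0$. This contradiction proves (6).

*Step 2: points of $Z$.* Since $Dv\in W^{1,p}$ with $p>n$, it is differentiable a.e., and its derivative is the weak Hessian [EG, §6.2]. At any point $z$ of differentiability,
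$$v_z(z+h)=\tfrac12\,h\cdot D^2v(z)h+o(|h|^2).$$
So (6) gives $|D^2v|\le2C$ a.e. on $Z\cap B_1(z_0)$.

*Step 3: points outside $Z$.* Let $x\in B_1^+(z_0)\setminus Z$ and $r=\min\{1,\operatorname{dist}(x,Z)\}>0$. If $r=1$, put $\tilde v=v$. Otherwise choose $z\in Z$ with $|x-z|<2r$ and put $\tilde v=v_z$. In that case $z\in B_3(z_0)$ and $B_r^+(x)\subset B_{3r}^+(z)$, so (6) applies.

In both cases $\tilde v$ is affine on $B_r(x)\cap\partial H$, and
$$|\tilde v|\le Cr^2,\qquad L\tilde v=f\qquad\text{in }B_r^+(x).$$
Apply (2) to $w(y)=r^{-2}\tilde v(ry/4)$ on $B_4^+(4x/r)$. This rescaling does not increase the Hölder norms of the coefficients or of the right-hand side. We obtain $|D^2v|\le C$ a.e. in $B_{r/2}^+(x)$, with $C$ independent of $x$. ∎

## 6. Proof of the theorems

By Lemma 3 and (E1), we have $u\in W^{2,p}(U)$ in Theorem A. In Theorem B we have $u\in W^{2,p}_{\rm loc}(U)$, since the ball $V$ is arbitrary. Put
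$$a^{ij}=F_{ij}(Du),\qquad L=a^{ij}D_{ij},\qquad\beta=\alpha/2.$$
Then $a^{ij}$ and $g'(u)$ belong to $C^\beta(\overline V)$, and
$$Lu\in L^\infty(V),\qquad Lu=g'(u)\ \text{ a.e. in }V\setminus P.\tag{7}$$

Let $z\in P\cap V$. Since $\psi^-\le u\le\psi^+$, Lemma 1 gives a quadratic polynomial $Q_z$ that equals $u$ at $z$ and lies on one side of $u$ throughout $U$. Its coefficients are bounded independently of $z$. As $z$ is an interior point, $DQ_z(z)=Du(z)$.

**Interior regularity.** Translate and dilate any ball contained in $V$ so that it becomes $B_8(8e_n)$. Proposition 4 then applies to $u$, with $Z$ corresponding to $P$: (7) gives (i), and the polynomials $Q_z$ give (ii). Thus $u\in W^{2,\infty}_{\rm loc}(U)$ in both theorems. This proves Theorem B.

**Boundary regularity.** In Theorem A, let $x_0\in\partial U$. Choose a $C^{2,\alpha}$ diffeomorphism $\Phi$, defined near $\overline{B_8(0)}$, such that $\Phi(0)=x_0$ and $\Phi(x)\in U$ exactly when $x_n>0$. On $\Omega=B_8^+(0)$ put
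$$v=(u-\varphi)\circ\Phi,\qquad Z=\Omega\cap\Phi^{-1}(P),\qquad \tilde a=(D\Phi)^{-1}(a\circ\Phi)(D\Phi)^{-T}.$$
Then $v\in W^{2,p}(\Omega)$ vanishes on the flat boundary, and $\tilde a$ is uniformly elliptic and of class $C^\beta$. By the chain rule,
$$\tilde a^{kl}D_{kl}v=(Lu)\circ\Phi-(L\varphi)\circ\Phi+\tilde a^{kl}D_{kl}\Phi\cdot\big((Du-D\varphi)\circ\Phi\big).$$
The last two terms belong to $C^\beta(\overline\Omega)$, so (7) gives (i).

For $z\in Z$, the function $(Q_{\Phi(z)}-\varphi)\circ\Phi$ lies on one side of $v$ in $\Omega$ and has the same value and gradient at $z$. Its $C^2$ norm is bounded independently of $z$. Taylor's formula on the convex set $\Omega$ gives (ii).

By Proposition 4, $D^2v$ is bounded in $B_1^+(0)$. Hence $D^2u$ is bounded in $U$ near $x_0$. Together with interior regularity and the compactness of $\overline U$, this gives $u\in W^{2,\infty}(U)$ and proves Theorem A. ∎
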